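\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\hmu}{\widehat\mu}
\newcommand{\hrho}{\widehat\rho}
\newcommand{\hP}{\widehat P}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The sharp exponent for convergence and mass concentration\\ in fast-diffusions with non-local aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

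\begin{abstract}
We consider the equation $\partial_t\rho=\Delta\rho^m+\nabla\cdot(\rho\nabla(V+K\rho))$, $0<m<1$, in a bounded domain of $\R^d$, with no-flux conditions and $W^{2,\infty}$ potentials. Carrillo, Fern\'andez-Jim\'enez and G\'omez-Castro described the limits of radial solutions along subsequences of times. Without any symmetry, we prove that all solutions converge as $t\to\infty$, for all potentials, if and only if $m\ge\frac{d-2}{d}$. In this range the convergence is uniform and no mass concentrates. For every smaller $m$, there are smooth potentials for which a Dirac delta forms in infinite time and never stops moving. For all $m$, each limit point is a positive steady profile plus a measure on the critical set of the potential, and radial solutions converge to a single measure $\alpha\delta_0+\hrho\,dx$ for every smooth $K$ and generic $V$.
\end{abstract}

\section{Introduction}

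The aggregation-diffusion equation
\begin{equation}\label{eq:main}
\partial_t\rho=\Delta\rho^m+\nabla\cdot(\rho\nabla U[\rho]),\qquad U[\mu]=V+K\mu,\qquad K\mu=\int K(\cdot,y)\,d\mu(y),
\end{equation}
describes a population that spreads, is confined by a potential $V$, and interacts through a symmetric kernel $K$, typically $K(x,y)=W(x-y)$. See \cite{Gom} for a survey. Formally, it is the $2$-Wasserstein gradient flow of the free energy $\F=\mathcal H+\mathcal E$, where
\[
\mathcal H[\rho]=\frac1{m-1}\int\rho^m\,dx,\qquad \mathcal E[\mu]=\int V\,d\mu+\frac12\iint K\,d\mu\,d\mu .
\]
We work in the fast-diffusion range $0<m<1$. There $\mathcal H$ is sublinear, so the energy does not prevent the mass from concentrating.

Minimisers containing a Dirac delta were studied in \cite{CDDFH,CDFL}, and measure-valued solutions of one-dimensional sublinear diffusions with drift in \cite{FLST}. Carrillo, G\'omez-Castro and V\'azquez \cite{CGV} proved that a Dirac delta forms in infinite time when $K=0$, $V$ is radially increasing, and the datum lies above a singular steady state.

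The work closest to ours is that of Carrillo, Fern\'andez-Jim\'enez and G\'omez-Castro \cite{CFG}, which allows $K\neq0$. In a ball, they show that time translates of a solution converge, along a subsequence, to a limit independent of time \cite[Theorem 2.4]{CFG}. For radial solutions, the mass function of this limit is a stationary viscosity solution \cite[Theorem 2.6]{CFG}. If in addition the limiting force has a sign, or the potentials have compact support, the limit has the form $\alpha\delta_0+\hrho\,dx$ \cite[Proposition 2.9 and Theorem 2.10]{CFG}. This leaves three questions: whether the solution itself converges, what happens without symmetry, and for which $m$ concentration is possible. For linear diffusion on the torus with analytic potentials, convergence was proved by Choi, Jeong and Seo \cite{CJS}.

We show that the answers are governed by the exponent $m_c=\frac{d-2}{d}$, which is also the threshold for the diffusion of a Dirac delta by $\partial_tu=\Delta u^m$ \cite{BF}.
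\begin{itemize}
\item If $m\ge m_c$, every solution converges uniformly to a bounded steady state. This includes the critical exponent, and all $m$ when $d\le2$.
\item If $m<m_c$, mass can concentrate and convergence can fail, even for smooth potentials.
\item For every $m$ we describe all the limit points, with no symmetry, sign or support condition. For radial solutions we remove the subsequence when $V$ is generic or $K$ is positive semi-definite.
\end{itemize}

Our main tool replaces the mass in a ball, used in \cite{CGV,CFG}, by the mass above a level,
\[
\Lambda(t,\lambda)=\int(\rho_t-\lambda)_+\,dx .
\]
For every solution, radial or not, $\Lambda$ satisfies a local parabolic inequality in the single variable $\lambda$, to which we apply barriers. This is a version of the symmetrisation method of Talenti \cite{Tal}; see \cite{Vaz} for its use in fast diffusion. The passage from uniform bounds to convergence follows \L ojasiewicz and Simon \cite{Loj,Sim}, whose method was adapted to non-local energies in \cite{GG}. Our counterexample traps a concentrating bump in a spiral valley of the kind known for finite-dimensional gradient flows \cite{PdM}.

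\section{Main results}

We now state the results and indicate where they are proved. The subindex in $\rho_t$ denotes time. We write
\[
p=\frac1{1-m},\qquad \mathsf P(\rho)=\frac m{1-m}\rho^{m-1},\qquad \varrho(P)=\Big(\frac{1-m}mP\Big)^{-p},
\]
so that $\varrho$ is the inverse of the pressure $\mathsf P$.

\subsection{The case of a bounded domain}

Let $\Omega\subset\R^d$ be bounded, connected and smooth, with outer normal $\mathbf n$. We use the basic hypotheses of \cite{CFG}, without sign conditions on the potentials:
\begin{equation}\tag{H0}\label{H0}
\begin{aligned}
&0\le\rho_0\in L^\infty(\Omega),\qquad M=\textstyle\int_\Omega\rho_0>0,\\
&V\in W^{2,\infty}(\Omega),\qquad K\in W^{2,\infty}(\Omega\times\Omega),\qquad K(x,y)=K(y,x),\\
&\nabla V(x)\cdot\mathbf n(x)=\nabla_xK(x,y)\cdot\mathbf n(x)=0\quad\text{for }x\in\partial\Omega,\ y\in\Omega .
\end{aligned}
\end{equation}
For non-negative measures $\mu$ of mass $M$ on $\overline\Omega$, the functions $U[\mu]$ are bounded in $W^{2,\infty}(\Omega)$. We fix $L>0$ such that $|\Delta U[\mu]|\le L$ for all of them, and write $U_t=U[\rho_t]$.

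\begin{definition}\label{def:sol}
A solution is a non-negative $\rho\in C([0,\infty);L^1(\Omega))$ with initial value $\rho_0$ such that $\rho\in L^\infty((0,T)\times\Omega)$ and $\rho^m\in L^2(0,T;H^1(\Omega))$ for all $T$, and, for a.e.\ $t$,
\[
\langle\partial_t\rho,\varphi\rangle=-\int_\Omega(\nabla\rho^m+\rho\nabla U_t)\cdot\nabla\varphi\qquad\text{for all }\varphi\in H^1(\Omega).
\]
We denote by $\omega(\rho)$ the set of limit points of $\rho_t$ as $t\to\infty$, for the weak convergence of measures on $\overline\Omega$.
\end{definition}

The solutions constructed in a ball in \cite[Theorem 2.2]{CFG} belong to this class. In a general domain, existence is classical when $\inf\rho_0>0$, since the problem is then uniformly parabolic on bounded time intervals. We never use uniqueness. Mass is conserved, so $\omega(\rho)$ is a non-empty, compact and connected metrisable space. Our main result is the following dichotomy.

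\begin{theorem}\label{th:main}
Let $0<m<1$.
\begin{enumerate}
\item[(i)] Let $m\ge m_c$ and assume \eqref{H0}. For every solution $\rho$ there are $C,\sigma>0$, $h\in\R$ and a positive $\hrho\in C(\overline\Omega)$ such that $\hrho=\varrho(U[\hrho]+h)$ and
\[
\|\rho_t-\hrho\|_{L^\infty(\Omega)}\le Ct^{-\sigma}\qquad\text{for }t\ge1 .
\]
\item[(ii)] Let $m<m_c$. There are non-negative $V\in C_c^\infty(\Omega)$ and $K\in C_c^\infty(\Omega\times\Omega)$, with $K$ symmetric, and a circle $\Gamma\subset\Omega$ with the following property. For every $M>0$ and every small $\ee>0$ there is a ball $B\subset\Omega$ such that, if $\rho$ is a solution of mass $M$ with $\int_B\rho_0\ge(1-\ee)M$, then
\[
\text{for every }z\in\Gamma\text{ there is }\hmu_z\in\omega(\rho)\text{ with }\hmu_z(\{z\})\ge(1-2\ee)M .
\]
In particular, $\rho_t$ has no limit as $t\to\infty$, even in the sense of distributions.
\end{enumerate}
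\end{theorem}

We prove (i) in subsection \ref{sec:conv} and (ii) in subsection \ref{sec:spiral}. The potentials in (ii) do not depend on $m$. Convergence of the full sequence of time translates is stated without proof in \cite[Remark 2.5]{CFG}. Under \eqref{H0} alone, it therefore holds exactly when $m\ge m_c$.

The estimate behind (i) is proved in Section \ref{sec:level}. Its first half holds for every $m$, and shows that the whole mass never collapses.

\begin{theorem}\label{th:bounds}
Assume \eqref{H0} and $0<m<1$. There are $\underline\lambda,\overline\lambda>0$, depending only on $m$, $\Omega$, $L$, $M$ and $\|\rho_0\|_{L^\infty}$, such that for every solution and all $t>0$
\[
\rho_t\ge\underline\lambda\min\{t,1\}^{p},\qquad\text{and, if }m\ge m_c,\qquad\rho_t\le\overline\lambda .
\]
\end{theorem}

In subsection \ref{sec:limit} we use the lower bound to identify the limit points.

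\begin{theorem}\label{th:limit}
Assume \eqref{H0} and $0<m<1$, and let $\rho$ be a solution. Then $\F[\rho_t]$ has a finite limit $\F_\infty$. If $t_n\to\infty$ and $\rho_{t_n}\rightharpoonup\hmu$, there is $h\in\R$ such that $\hP=U[\hmu]+h\ge0$ and
\[
\hmu=\hrho\,dx+\nu,\qquad\hrho=\varrho(\hP)\ge\underline\lambda,\qquad\mathcal H[\hrho]+\mathcal E[\hmu]=\F_\infty,
\]
where $\nu$ is a non-negative measure supported in $\{x\in\overline\Omega:\nabla U[\hmu](x)=0\}$. Moreover, $\mathsf P(\rho_{t_n})\to\hP$ in $L^2(\Omega)$, so $\rho_{t_n}\to\hrho$ in measure.
\end{theorem}

Thus $\nu$ is a finite sum of Dirac deltas whenever $U[\hmu]$ has finitely many critical points. In general it need not be atomic (Remark \ref{rem:circle}).

We turn to the radial setting of \cite{CFG}. By this we mean that $\Omega=B_R$, that $V$ and $\rho_t$ are radial, and that $K(Ox,Oy)=K(x,y)$ for all orthogonal matrices $O$.

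\begin{theorem}\label{th:radial}
Assume \eqref{H0}, $0<m<1$ and the radial setting.
\begin{enumerate}
\item[(i)] Every $\hmu\in\omega(\rho)$ has the form $\alpha\delta_0+\hrho\,dx$, where $0\le\alpha\le M-\underline\lambda|B_R|$ and $\hrho=\varrho(U[\hmu]+h)$ is bounded away from the origin.
\item[(ii)] If $\iint K\,d\xi\,d\xi\ge0$ for all radial signed measures $\xi$ of total mass zero, then every radial solution converges weakly as $t\to\infty$.
\item[(iii)] Let $N\ge\max\{2,d(1-m)\}$ be an integer, and fix $M>0$ and $K\in C^N(\overline{B_R}\times\overline{B_R})$. Let $\mathcal X$ be the space of radial functions in $C^N(\overline{B_R})$ with zero normal derivative. For $V$ in a residual subset of $\mathcal X$, every radial solution of mass $M$ converges weakly as $t\to\infty$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:radial}. Part (iii) covers the kernels $\eta(x)W(x-y)\eta(y)$ of \cite{CFG} with $W$ smooth. Proposition \ref{prop:dirac} shows that $\alpha>0$ does occur, for every $m<m_c$ and an open set of potentials.

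\begin{remark}
Two points remain open when $m<m_c$. We do not know whether a radial solution can fail to converge for an exceptional $V$. Nor do we know whether $\nu$ is always singular when the critical set of $U[\hmu]$ has positive measure.
\end{remark}

\subsection{The problem in \texorpdfstring{$\R^d$}{Rd}}

The upper bound extends to the whole space.

\begin{theorem}\label{th:Rd}
Let $0<m<1$ and $m\ge m_c$. Let $0\le\rho\in C([0,\infty);L^1(\R^d))$ solve $\partial_t\rho=\Delta\rho^m+\nabla\cdot(\rho\nabla U_t)$ in distributions, with $\|\rho_t\|_{L^1}\le M$ and $|\Delta U_t|\le L$. Suppose that, for each $T$, the functions $\rho$ and $\nabla U_t/(1+|x|)$ are bounded on $(0,T)\times\R^d$, and $\rho^m\in L^2(0,T;H^1_{loc})$. Then $\sup_{t>0}\|\rho_t\|_{L^\infty}<\infty$.
\end{theorem}

In $\R^d$, the authors of \cite{CFG} take $K(x,y)=W(x-y)$. Their hypotheses (H1)--(H6) include
\begin{equation}\label{eq:hypRd}
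\inf_{\rho\ge0,\ \int\rho=1}\Big(\mathcal H[\rho]+\int V\rho\Big)>-\infty,\qquad|\nabla V|+|\nabla W|\le C(1+|x|),\qquad\Delta V,\Delta W\in L^\infty .
\end{equation}

\begin{corollary}\label{cor:Rd}
The solutions in $\R^d$ given by \cite[Theorem 2.12]{CFG} are bounded uniformly in time. Hence the limits $\hmu$ in \cite[Theorem 2.13]{CFG} are bounded functions.
\end{corollary}

The concentration in $\R^d$ suggested in \cite[Remark 7.2]{CFG} therefore cannot occur under those hypotheses. Both statements are proved in Section \ref{sec:Rd}.

\section{An inequality for the mass above a level}\label{sec:level}

A solution satisfies $\rho=(\rho^m)^{1/m}\in L^2(0,T;H^1(\Omega))$ and $\partial_t\rho\in L^2(0,T;H^1(\Omega)')$. Mollification in time gives the usual chain rule
\begin{equation}\label{eq:chain}
\frac d{dt}\int_\Omega\Psi(\rho)\zeta=\langle\partial_t\rho,\Psi'(\rho)\zeta\rangle
\end{equation}
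for Lipschitz $\zeta=\zeta(x)$ and $\Psi$ of class $C^2$ on a closed interval containing the values of $\rho$. Take $\zeta=1$ and let $Q(r)=\int_0^r\lambda\Psi''(\lambda)\,d\lambda$. Since $\nabla U_t\cdot\mathbf n=0$,
\begin{equation}\label{eq:renorm}
\frac d{dt}\int_\Omega\Psi(\rho)=-\int_\Omega\Psi''(\rho)\nabla\rho\cdot\nabla\rho^m+\int_\Omega Q(\rho)\Delta U_t .
\end{equation}
Choosing $\Psi(r)=r^k$ and letting $k\to\infty$ gives, as in \cite{CGV},
\begin{equation}\label{eq:short}
\|\rho_t\|_{L^\infty}\le e^{Lt}\|\rho_0\|_{L^\infty}.
\end{equation}

\subsection{The inequality at a contact point}

The function $\Lambda$ is continuous, and it is convex in $\lambda$ with right derivative $-s$, where $s(t,\lambda)=|\{\rho_t>\lambda\}|$. Set
\[
J(s)=\min\{s,|\Omega|-s\},\qquad q=\max\{d,2p\}>2 .
\]
Since $q\ge d$, the relative isoperimetric inequality gives $c_0=c_0(m,\Omega)>0$ such that
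\begin{equation}\label{eq:iso}
m\Per(A;\Omega)^2\ge c_0J(|A|)^{2-2/q}\qquad\text{for all measurable }A\subset\Omega .
\end{equation}

\begin{lemma}\label{lem:contact}
Let $t_*,\lambda_*>0$, and let $\phi$ be $C^1$ in $t$ and $C^2$ in $\lambda$ on a cylinder $(t_*-r,t_*]\times(\lambda_*-r,\lambda_*+r)$. Suppose that $\Lambda\le\phi$ there, with equality at $(t_*,\lambda_*)$, and let $s_*=s(t_*,\lambda_*)$. Then, at this point, $\partial_\lambda\phi=-s_*$ and, for every $b>0$,
\[
\partial_\lambda^2\phi\le bJ(s_*)^{1-2/q}\qquad\Longrightarrow\qquad\partial_t\phi\le\Big(L\lambda_*-\frac{c_0}b\lambda_*^{m-1}\Big)J(s_*).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. An inequality in distributions.} Let $0\le\psi\in C_c^\infty(0,\infty)$, and use \eqref{eq:renorm} with $\Psi(r)=\int\psi(\lambda)(r-\lambda)_+\,d\lambda$. Then $\Psi''=\psi$ and
\[
\int_\Omega\Psi(\rho)=\int\psi\Lambda\,d\lambda,\qquad\int_\Omega\psi(\rho)=\int\psi''\Lambda\,d\lambda .
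\]
Since $\int_\Omega\Delta U_t=0$, the drift term satisfies
\[
\int_\Omega Q(\rho)\Delta U_t=\int\lambda\psi(\lambda)\int_{\{\rho>\lambda\}}\Delta U_t\,dx\,d\lambda\le L\int\lambda\psi J(s)\,d\lambda .
\]
For $a>0$ we have $m\rho^{m-1}|\nabla\rho|^2\ge2(am\rho^{m-1})^{1/2}|\nabla\rho|-a$. The coarea formula and \eqref{eq:iso} give
\[
\int_\Omega\psi(\rho)\nabla\rho\cdot\nabla\rho^m\ge2\int\psi\,(ac_0\lambda^{m-1})^{1/2}J(s)^{1-1/q}\,d\lambda-a\int\psi''\Lambda\,d\lambda .
\]
Hence, in distributions on $(0,\infty)^2$,
\begin{equation}\label{eq:Lambda}
\partial_t\Lambda-a\partial_\lambda^2\Lambda\le H_a(\lambda,s):=L\lambda J(s)-2(ac_0\lambda^{m-1})^{1/2}J(s)^{1-1/q}.
\end{equation}

\textbf{Step 2. The contact point.} The convex function $\Lambda(t_*,\cdot)$ is touched from above at $\lambda_*$. So it is differentiable there, and $\partial_\lambda\phi=-s_*$. The value $-s(t,\lambda)$ lies between the backward and forward difference quotients of $\Lambda(t,\cdot)$, which are continuous in $(t,\lambda)$ for each fixed step. It follows that $s$ is continuous at $(t_*,\lambda_*)$. We claim that at this point
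\begin{equation}\label{eq:visc}
\partial_t\phi-a\partial_\lambda^2\phi\le H_a(\lambda_*,s_*).
\end{equation}
If not, then by \eqref{eq:Lambda} and continuity, for small $\delta>0$ the continuous function
\[
Z=\Lambda-\phi-\delta\big((\lambda-\lambda_*)^2+t_*-t\big)
\]
satisfies $\partial_tZ-a\partial_\lambda^2Z\le0$ in distributions on a smaller cylinder. It is negative on the parabolic boundary and vanishes at $(t_*,\lambda_*)$. This contradicts the weak maximum principle, which extends to continuous distributional subsolutions by mollification.

Now insert $\partial^2_\lambda\phi\le bJ(s_*)^{1-2/q}$ in \eqref{eq:visc}. If $J(s_*)=0$ we get $\partial_t\phi\le0$, as required. If $J(s_*)>0$ we conclude by minimising over $a>0$.
\end{proof}

\subsection{Uniform bounds. Proof of Theorem \ref{th:bounds}}\label{sec:barriers}

\textbf{Step 1. The upper bound.} Let $m\ge m_c$. Then $q=2p$ and $1-2/q=m$. Set $\lambda_0=\max\{\|\rho_0\|_{L^\infty},2M/|\Omega|\}$, $\kappa=c_0/L$, and
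\[
\overline s(\lambda)=\big[\kappa(\lambda^{m-1}-\overline\lambda^{\,m-1})\big]_+^{p}.
\]
This function is $C^1$ and solves $-\overline s'=\kappa\lambda^{m-2}\overline s^{\,m}$. As $\overline\lambda\to\infty$ it increases to $\kappa^p/\lambda$, which is not integrable at infinity. We can therefore fix $\overline\lambda>\lambda_0$ with $\int_{\lambda_0}^\infty\overline s\ge M$. For $\delta>0$ let
\[
\phi(t,\lambda)=\int_\lambda^\infty\overline s+\delta(1+t),\qquad t\ge0,\ \lambda\ge\lambda_0 .
\]
We have $\Lambda<\phi$ at $t=0$, at $\lambda=\lambda_0$, and, by \eqref{eq:short}, for large $\lambda$ locally uniformly in $t$. If $\Lambda<\phi$ fails somewhere, there is a first contact point, with $t_*>0$ and $\lambda_*>\lambda_0$. There $s_*\le M/\lambda_0\le|\Omega|/2$, so $J(s_*)=s_*=\overline s(\lambda_*)$. Lemma \ref{lem:contact} with $b=\kappa\lambda_*^{m-2}$ gives
\[
\delta\le(L-c_0/\kappa)\lambda_*s_*=0,
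\]
a contradiction. Letting $\delta\to0$ we obtain $\Lambda(t,\overline\lambda)=0$, that is, $\rho_t\le\overline\lambda$.

\textbf{Step 2. The lower bound.} Let $0<m<1$. Define $\chi\in C^1([0,\infty))$ by $\chi(0)=1$ and $\chi'(z)=-c[(z-1)(2-z)]_+^{q/2-1}$, with $c$ chosen so that $\chi=0$ on $[2,\infty)$. Then $|\chi'|\le C\min\{\chi,1-\chi\}^{1-2/q}$. For $\delta>0$ and $0<\underline\lambda\le M/(4|\Omega|)$, set
\[
\ell(t)=\underline\lambda\min\{t,1\}^p,\qquad\phi(t,\lambda)=M-|\Omega|\int_0^\lambda\chi\Big(\frac\xi{\ell(t)}\Big)d\xi+\delta(1+t).
\]
The integral is at most $2\ell(t)$. Hence $\phi>M/2$, and $\phi$ extends continuously to $t=0$ with value $M+\delta$. Again $\Lambda<\phi$ at $t=0$, at $\lambda=0$ and for large $\lambda$.

Suppose there is a first contact point $(t_*,\lambda_*)$. Below, $\ell$ and its left derivative $\ell'$ are evaluated at $t_*$, and the constants do not depend on $\underline\lambda$ or $\delta$. At this point $\Lambda>M/2$, so $s_*>0$. As $s_*=|\Omega|\chi(\lambda_*/\ell)$, we get $\lambda_*<2\ell$. Moreover,
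\[
\partial_\lambda^2\phi\le\frac C\ell J(s_*)^{1-2/q},\qquad\partial_t\phi=\delta+|\Omega|\ell'\int_0^{\lambda_*/\ell}z\chi'(z)\,dz\ge\delta-2\ell'(|\Omega|-s_*).
\]
If $t_*>1$, then $\ell'=0$. If $t_*\le1$, then $M/2\le\Lambda\le s_*e^L\|\rho_0\|_{L^\infty}$ by \eqref{eq:short}, so $s_*$ is bounded below and $|\Omega|-s_*\le CJ(s_*)$. In both cases Lemma \ref{lem:contact} yields
\[
\delta\le(C\ell'+2L\ell-c\ell^m)J(s_*).
\]
But $\ell'\le p\underline\lambda^{1-m}\ell^m$ and $\ell\le\underline\lambda^{1-m}\ell^m$. For small $\underline\lambda$ the right-hand side is non-positive, a contradiction. Letting $\delta\to0$ we obtain $\Lambda(t,\ell(t))\le M-|\Omega|\ell(t)$, which is the same as $\int_\Omega(\ell(t)-\rho_t)_+\le0$. \qed

\section{Long time behaviour}

\subsection{Dissipation of the free energy}

For $t\ge1$ we have $\rho_t\ge\underline\lambda$, so $P_t=\mathsf P(\rho_t)$ is uniformly bounded. Write
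\[
\mathbf j_t=\nabla\rho_t^m+\rho_t\nabla U_t=\rho_t\nabla(U_t-P_t),\qquad D(t)=\int_\Omega\rho_t|\nabla(U_t-P_t)|^2 .
\]
By the lower bound, \eqref{eq:chain} applies to $\mathcal H$. The kernel $K$ defines a bounded symmetric bilinear form on $H^1(\Omega)'$, so $\frac d{dt}\mathcal E[\rho_t]=\langle\partial_t\rho,U_t\rangle$. Therefore $\F[\rho_t]$ is locally absolutely continuous on $[1,\infty)$ and
\begin{equation}\label{eq:diss}
\frac d{dt}\F[\rho_t]=-D(t).
\end{equation}
Since $\int_\Omega\rho^m\le M^m|\Omega|^{1-m}$, the energy is bounded below. Hence $\F_\infty$ exists and $D\in L^1(1,\infty)$. Also $\|\mathbf j_t\|_{L^1}^2\le MD(t)$, so for Lipschitz $\varphi$ and $1\le t\le t'$,
\begin{equation}\label{eq:weak}
\Big|\int_\Omega(\rho_{t'}-\rho_t)\varphi\Big|\le\|\nabla\varphi\|_{L^\infty}\int_t^{t'}\sqrt{MD}.
\end{equation}
Finally, let $\|g\|_*=\min_{c\in\R}\|g-c\|_{L^2(\Omega)}$. The lower bound and Poincar\'e's inequality give
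\begin{equation}\label{eq:poincare}
\|U_t-P_t\|_*^2\le CD(t).
\end{equation}

\subsection{The limit points. Proof of Theorem \ref{th:limit}}\label{sec:limit}

\textbf{Step 1. The profile.} Choose $\tau_n\in(t_n,t_n+1)$ with $\rho^m_{\tau_n}\in H^1(\Omega)$ and $D(\tau_n)\to0$. By \eqref{eq:weak}, $\rho_{\tau_n}\rightharpoonup\hmu$, and hence $U_{\tau_n}\to U[\hmu]$ in $C^1(\overline\Omega)$. The functions $U_t-P_t$ are uniformly bounded. By \eqref{eq:poincare}, along a subsequence,
\[
P_{\tau_n}\to\hP=U[\hmu]+h\qquad\text{in }L^2(\Omega)\text{ and a.e.}
\]
for some $h\in\R$. So $\hP\ge0$ and $\rho_{\tau_n}\to\hrho=\varrho(\hP)\ge\underline\lambda$ a.e. By Fatou's lemma, $\hrho\in L^1(\Omega)$ and $\nu=\hmu-\hrho\,dx\ge0$. The functions $\rho_{\tau_n}^m$ are bounded in $L^{1/m}$, so they converge to $\hrho^{\,m}$ in $L^1$. This gives $\F_\infty=\mathcal H[\hrho]+\mathcal E[\hmu]$. Since $\mathcal H[\varrho(U[\hmu]+h)]$ is strictly increasing in $h$, the number $h$ does not depend on the subsequence. Thus $P_{\tau_n}\to\hP$ in $L^2$ along the whole sequence.

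\textbf{Step 2. The support of $\nu$.} For $\ee>0$, the field $\xi=(\hP-\ee)_+\nabla\hP$ is Lipschitz and tangent to $\partial\Omega$. Since $\mathbf j_{\tau_n}\to0$ in $L^1$, integration by parts gives
\[
0=\lim_{n\to\infty}\int_\Omega\mathbf j_{\tau_n}\cdot\xi=-\int_\Omega\hrho^{\,m}\,\nabla\cdot\xi+\int_{\overline\Omega}\nabla\hP\cdot\xi\,d\hmu .
\]
On $\{\hP>0\}$ the function $\hrho^{\,m}$ is $C^1$, with $\nabla\hrho^{\,m}=-\hrho\,\nabla\hP$. Integrating by parts again we find
\[
\int_{\overline\Omega}(\hP-\ee)_+|\nabla\hP|^2\,d\nu=0 .
\]
So $\nabla\hP=0$ holds $\nu$-a.e.\ on $\{\hP>0\}$. A zero of $\hP$ is a minimum, and hence a critical point. This is also true on $\partial\Omega$, because $\nabla\hP\cdot\mathbf n=0$.

\textbf{Step 3. Convergence at the times $t_n$.} By \eqref{eq:chain},
\[
\frac d{dt}\int_\Omega(P_t-\hP)^2=-2\int_\Omega\mathbf j_t\cdot\nabla\big[(P_t-\hP)\mathsf P'(\rho_t)\big].
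\]
Here $\mathsf P'(\rho_t)$ is a constant multiple of $P_t^{1+p}$, and $P_t$ is bounded. So the gradient on the right is at most $C(1+|\nabla(U_t-P_t)|)$, and the derivative is bounded in absolute value by $C(\sqrt D+D)$. The integral of this bound over $(t_n,\tau_n)$ tends to $0$. Hence $P_{t_n}\to\hP$ in $L^2$. \qed

\subsection{Convergence for \texorpdfstring{$m\ge m_c$}{m at least mc}. Proof of Theorem \ref{th:main}(i)}\label{sec:conv}

\textbf{Step 1. Weak convergence with a rate.} By Theorem \ref{th:bounds}, $\underline\lambda\le\rho_t\le\overline\lambda$ for $t\ge1$. By Theorem \ref{th:limit} and dominated convergence, every sequence $t_n\to\infty$ has a subsequence along which $\rho_{t_n}$ converges in $L^2$. The limit $\hrho$ satisfies $\hrho=\varrho(U[\hrho]+h)$, $\underline\lambda\le\hrho\le\overline\lambda$ and $\F[\hrho]=\F_\infty$; in particular it is continuous. Thus $\omega(\rho)$ is compact in $L^2$, and the $L^2$ distance from $\rho_t$ to $\omega(\rho)$ tends to $0$.

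Cover $\omega(\rho)$ by finitely many of the neighbourhoods given by Lemma \ref{lem:Loj}, and let $E(t)=\F[\rho_t]-\F_\infty\ge0$. Using \eqref{eq:poincare}, we find $\vartheta\in(0,\frac12)$ such that
\[
E^{1-\vartheta}\le C\sqrt D\qquad\text{for a.e.\ large }t .
\]
By \eqref{eq:diss}, $E'\le-cE^{2-2\vartheta}$, so $E(t)\le Ct^{-1/(1-2\vartheta)}$. While $E>0$ we have $\sqrt D\le CDE^{\vartheta-1}=-C\vartheta^{-1}(E^\vartheta)'$, and $D=0$ after $E$ vanishes. Hence
\[
\int_t^\infty\sqrt D\le CE(t)^\vartheta\le Ct^{-\sigma_0},\qquad\sigma_0=\frac\vartheta{1-2\vartheta}.
\]
By \eqref{eq:weak}, $\omega(\rho)$ is a single point $\hrho$, and $|\int_\Omega(\rho_t-\hrho)\varphi|\le Ct^{-\sigma_0}\|\nabla\varphi\|_{L^\infty}$.

\textbf{Step 2. Uniform convergence.} We use the De Giorgi--Nash estimate up to the boundary \cite[Chapter VI]{Lie}. Let $u$ be a bounded weak solution of $\partial_tu=\nabla\cdot(A\nabla u+f)$ in $(0,2)\times\Omega$ with zero flux, where $A$ lies between two positive constants and $f$ is bounded. Then $u$ is H\"older continuous on $[1,2]\times\overline\Omega$, with exponent and norm depending only on $\Omega$ and these bounds.

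Taking $A=m\rho^{m-1}$ and $f=\rho\nabla U_t$, we see that $\rho_t-\hrho$ is bounded in some $C^\beta(\overline\Omega)$ for $t\ge2$. The test function $\varphi=(r-|x-x_0|)_+$, with $0<r\le1$, then gives
\[
|\rho_t(x_0)-\hrho(x_0)|\le Cr^\beta+Cr^{-d-1}t^{-\sigma_0}.
\]
We conclude by choosing $r=t^{-\sigma_0/(d+1+\beta)}$. \qed

\section{Radial solutions. Proof of Theorem \ref{th:radial}}\label{sec:radial}

\subsection{The form of the limit}

Take $\tau_n$ as in subsection \ref{sec:limit}. Since $\nabla\rho_t^m=\mathbf j_t-\rho_t\nabla U_t$, the functions $\rho_{\tau_n}^m$ are bounded in $W^{1,1}(B_R)$. They are radial, so they are uniformly bounded on $\{\delta\le|x|\le R\}$ for each $\delta>0$. On this set $\hrho$ is therefore bounded and $\rho_{\tau_n}\to\hrho$ in $L^1$. Hence $\nu=\alpha\delta_0$, and $\hP(x)>0$ for $x\ne0$. The bound on $\alpha$ follows from $\hrho\ge\underline\lambda$. This proves (i).

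\subsection{Positive semi-definite kernels}

Let $\hmu_i=\alpha_i\delta_0+\hrho_i\,dx$, $i=1,2$, belong to $\omega(\rho)$, with $\hrho_i=\varrho(\hP_i)$ and $\alpha_2\ge\alpha_1$. Let $\xi=\hmu_2-\hmu_1$. Both measures have energy $\F_\infty$, and $U[\hmu_1]-\hP_1$ is constant, so
\[
0=\int_{B_R}\Big(\frac{\hrho_2^{\,m}-\hrho_1^{\,m}}{m-1}+\mathsf P(\hrho_1)(\hrho_2-\hrho_1)\Big)+\hP_1(0)(\alpha_2-\alpha_1)+\frac12\iint K\,d\xi\,d\xi .
\]
The last two terms are non-negative. By strict convexity of $r^m/(m-1)$, the first is positive unless $\hrho_1=\hrho_2$. Thus $\hrho_1=\hrho_2$, and then $\alpha_1=\alpha_2$. This proves (ii).

\subsection{Generic potentials}

Steady states are not isolated, because $\alpha$ is a free parameter. We show instead that, for generic $V$, each energy level contains only countably many of them. We use the Sard--Smale theorem \cite{Sma}: a smooth Fredholm map from a second countable Banach manifold to a Banach space has a residual set of regular values. If the index is at most $0$, the preimage of a regular value is discrete, and hence countable.

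\textbf{Step 1. The possible pressures.} The Taylor polynomial at $0$ of an element of $\mathcal X$ is a polynomial in $|x|^2$. For integers $k$ with $0\le2k<d(1-m)$, let $\mathcal X_k\subset\mathcal X$ consist of the functions whose derivatives of order less than $2k$ vanish at $0$. This subspace has codimension $k$, and $P\mapsto P/|x|^{2k}$ is bounded from $\mathcal X_k$ to $L^\infty$. Therefore
\[
\Sigma_k=\Big\{P\in\mathcal X_k:\ \inf_{x\ne0}P(x)/|x|^{2k}>0\Big\}
\]
is open and convex in $\mathcal X_k$. Since $|x|^{-2kp}$ is integrable, $P\mapsto\varrho(P)=|x|^{-2kp}\varrho(P/|x|^{2k})$ is real analytic from $\Sigma_k$ to $L^1(B_R)$.

If $V\in\mathcal X$, the pressure $\hP$ of any limit point lies in some $\Sigma_k$. Indeed, it belongs to $\mathcal X$ and is positive away from $0$. If all its derivatives of order less than $d(1-m)$ vanished at $0$, we would have $\hrho\ge c|x|^{-d}$, which is not integrable.

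\textbf{Step 2. A Fredholm map.} Let $\pi:\mathcal X\to\mathcal Y=\mathcal X/\R$ be the quotient by the constants. For $P\in\Sigma_k$ define
\[
\mathfrak m(P)=\int_{B_R}\varrho(P),\qquad\mu_P=\varrho(P)\,dx+(M-\mathfrak m(P))\delta_0,\qquad\mathcal B(P)=\pi(P-K\mu_P).
\]
These maps do not depend on $V$. Every limit point satisfies $\hmu=\mu_{\hP}$ and $\mathcal B(\hP)=\pi V$. By the Ascoli--Arzel\`a theorem, $K$ is compact from the radial signed measures to $\mathcal X$. So $\mathcal B:\Sigma_k\to\mathcal Y$ is an analytic Fredholm map with the same index as $\pi|_{\mathcal X_k}$, namely $1-k$.

\textbf{Step 3. The degenerate set.} The map $(\mathcal B,\mathfrak m):\Sigma_0\to\mathcal Y\times\R$ has index $0$. Let $\mathcal Z$ be the set where its derivative is not invertible. A large constant $P=c$ is not in $\mathcal Z$. Indeed, if $\psi$ is in the kernel, then $\int\psi=0$ and $\psi-\varrho'(c)K\psi$ is constant. Hence $\int\psi^2=\varrho'(c)\int\psi K\psi$, which forces $\psi=0$ once $|\varrho'(c)|$ is small.

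Near any point of $\Sigma_0$, the set $\mathcal Z$ is the zero set of a real analytic function $g$, the determinant of a finite-dimensional Schur complement. By the identity theorem the interior of $\mathcal Z$ is closed in $\Sigma_0$. As $\Sigma_0$ is connected and $\mathcal Z\neq\Sigma_0$, this interior is empty. So $g$ vanishes to finite order at each of its zeros. Each zero therefore lies on a hypersurface $\{f=0,\ Df\ne0\}$, where $f=D^jg(\cdot)[e_1,\dots,e_j]$, $j\ge0$, and the $e_i$ belong to a fixed countable dense subset of $\mathcal X$. Since $\mathcal X$ is separable, $\mathcal Z$ is covered by countably many smooth hypersurfaces. The restriction of $\mathcal B$ to each of them has index $0$.

Apply the Sard--Smale theorem on these hypersurfaces and on $\Sigma_k$ for $k\ge1$. Since $\pi$ is continuous and open, we obtain a residual set of $V\in\mathcal X$ for which
\[
\mathcal B^{-1}(\pi V)\cap\Big(\mathcal Z\cup\bigcup_{k\ge1}\Sigma_k\Big)\quad\text{is countable.}
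\]

\textbf{Step 4. The energy along a branch.} Fix such a $V$, and let $P\in\Sigma_0\setminus\mathcal Z$ satisfy $\mathcal B(P)=\pi V$. By the inverse function theorem, near $P$ the set $\mathcal B^{-1}(\pi V)$ is a smooth curve parametrised by $\mathfrak m$. Along it $U[\mu_P]-P$ is constant in $x$, and $\dot\mu_P=\dot\varrho\,dx-\delta_0$ has total mass zero. Hence
\[
\frac d{d\mathfrak m}\big(\mathcal H[\varrho(P)]+\mathcal E[\mu_P]\big)=-\int P\dot\varrho\,dx+\int P\,d\dot\mu_P=-P(0)<0 .
\]
So the points of $\mathcal B^{-1}(\pi V)\cap(\Sigma_0\setminus\mathcal Z)$ with energy $\F_\infty$ form a discrete, hence countable, set. Together with Step 3 and Theorem \ref{th:limit}, this shows that $\omega(\rho)$ is countable. A countable connected metric space is a single point. This proves (iii). \qed

\section{The whole space}\label{sec:Rd}

\begin{proof}[Proof of Theorem \ref{th:Rd}]
Take $\psi$, $\Psi$ and $Q$ as in Lemma \ref{lem:contact}, and let $\Theta(r)=\int_0^rm\lambda^{m-1}\Psi'(\lambda)\,d\lambda$. Let $\zeta_R=\zeta(\cdot/R)$, where $\zeta\in C_c^\infty(\R^d)$ is radially non-increasing and equals $1$ on $B_1$. Since $Q=r\Psi'-\Psi$, the local form of \eqref{eq:chain} gives
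\[
\frac d{dt}\int\Psi(\rho)\zeta_R=\int\big(Q(\rho)\Delta U_t-\psi(\rho)\nabla\rho\cdot\nabla\rho^m\big)\zeta_R+\int\big(\Theta(\rho)\Delta\zeta_R-\Psi(\rho)\nabla U_t\cdot\nabla\zeta_R\big).
\]
We have $\Psi(r)+\Theta(r)\le Cr$. So for $t\le T$ and $R\ge1$ the last integral is bounded by $C_T\int_{|x|>R}\rho_t$. Integrating in time and letting $R\to\infty$, we recover \eqref{eq:renorm} in $\R^d$.

For $\lambda>M$ we have $s(t,\lambda)\le1$. For sets of measure at most $1$, the Euclidean isoperimetric inequality implies \eqref{eq:iso} with $J(s)=s$ and $q=2p\ge d$. Thus Lemma \ref{lem:contact} holds for $\lambda_*>M$, with $J(s)=s$. Step 1 of subsection \ref{sec:barriers} now applies with $\lambda_0=\max\{\|\rho_0\|_{L^\infty},M\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Rd}]
By \eqref{eq:hypRd}, $V\le C(1+|x|^2)$. Let $g$ be a bounded probability density with compact support, and set $g_R=(1-R^{-2})g+R^{-2-d}g(\cdot/R)$ for $R\ge1$. Then $\int Vg_R\le C$, while $\int g_R^m\ge cR^{d-(d+2)m}$. The first condition in \eqref{eq:hypRd} therefore forces $m\ge\frac d{d+2}>m_c$.

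By \cite[Theorem 2.12]{CFG} and the estimates in its proof, the solution is continuous in time with values in $L^2_{loc}$, and $\rho^m\in L^2(0,T;H^2_{loc})$. Its mass is at most $M$, and its $L^\infty$ norm and second moment are bounded on bounded time intervals. Hence $\rho\in C([0,\infty);L^1(\R^d))$ and $|\nabla U_t|\le C_T(1+|x|)$. Also $|\Delta U_t|\le\|\Delta V\|_{L^\infty}+M\|\Delta W\|_{L^\infty}$. So Theorem \ref{th:Rd} applies.
\end{proof}

\section{Examples of concentration and non-convergence}

In this section $0<m<m_c$. Then $d\ge3$ and $\gamma=d(1-m)-2>0$.

\subsection{Mass in a shrinking ball}

The next lemma is the local mass estimate of \cite{BF,HP}, written in a moving ball.

\begin{lemma}\label{lem:trap}
Let $X(t)$ and $r(t)>0$ be $C^1$ on $[0,T]$, and let the ball $B(t)=B_{r(t)}(X(t))$ have closure in $\Omega$. Suppose that $\dot X=-\nabla U_t(X)$ and that $D^2U_t\ge-(\dot r/r)I$ in $B(t)$. Then, with $C=C(d,m)$,
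\[
\int_{B(T)}\rho_T\ge\int_{B_{r(0)/2}(X(0))}\rho_0-CM^m\int_0^Tr(t)^\gamma\,dt .
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be smooth and non-increasing, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. The function $\zeta=\varphi(|x-X|/r)$ satisfies
\[
\partial_t\zeta-\nabla U_t\cdot\nabla\zeta=\frac{|\varphi'|}{r|x-X|}\Big((x-X)\cdot\big(\nabla U_t(x)-\nabla U_t(X)\big)+\frac{\dot r}r|x-X|^2\Big)\ge0 .
\]
By H\"older's inequality,
\[
\frac d{dt}\int_\Omega\rho\zeta\ge\int_\Omega\rho^m\Delta\zeta\ge-M^m\|\Delta\zeta\|_{L^p}=-CM^mr^\gamma .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:dirac}
In the radial setting, assume \eqref{H0}, that $V$ and $K$ are $C^2$, and that $\Delta V(0)+M\Delta_xK(0,0)>0$. For every small $\ee>0$ there is $r_0>0$ such that, if $\int_{B_{r_0/2}}\rho_0\ge(1-\ee)M$, then every limit point has $\alpha\ge(1-2\ee)M$.
\end{proposition}

\begin{proof}
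By symmetry, $\nabla U_t(0)=0$ and $D^2U[M\delta_0](0)=2cI$ for some $c>0$. If $\ee$ and $r_0$ are small, then $D^2U_t\ge cI$ in $B_{r_0}$ whenever $\int_{B_{r_0}}\rho_t\ge(1-2\ee)M$. Take $X=0$ and $r=r_0e^{-ct}$, with $r_0$ so small that $CM^m\int_0^\infty r^\gamma<\ee M$. By Lemma \ref{lem:trap}, there is no first time at which $\int_{B(t)}\rho_t=(1-2\ee)M$. Since $r(t)\to0$, the result follows.
\end{proof}

\begin{remark}\label{rem:circle}
Let $(d-1)(1-m)>2$, $K=0$, and $V=\frac12\dist(x,\Gamma)^2$ near a circle $\Gamma\subset\Omega$. With $r=r_0e^{-t}$ and $r_0$ small, the function $\zeta=\varphi(\dist(x,\Gamma)/r)$ solves $\partial_t\zeta=\nabla V\cdot\nabla\zeta$, and $\|\Delta\zeta\|_{L^p}\le Cr^{(d-1)(1-m)-2}$. As in Lemma \ref{lem:trap}, data concentrated near $\Gamma$ give $\nu(\Gamma)>0$. If the solution is invariant under the rotations of $\Gamma$, then $\nu$ is uniform on $\Gamma$.
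\end{remark}

\subsection{A wandering Dirac delta. Proof of Theorem \ref{th:main}(ii)}\label{sec:spiral}

The potential $V$ will be a valley that spirals towards $\Gamma$. The kernel $K$ will be an attraction of very short range. Its gradient is much smaller than that of $V$, so it cannot push a bump out of the valley. Its Hessian is much larger than that of $V$, so it compresses the bump.

The change of variables $(t,x)\mapsto(a^2t,x_0+ax)$ preserves \eqref{eq:main}, with $K$ multiplied by $a^d$. So we may assume $\overline{B_2}\subset\Omega$. Let $\Gamma$ be the unit circle of the $(x_1,x_2)$-plane.

\textbf{Step 1. The potentials.} For $\theta>10$ and $y=(y_1,y')\in\R\times\R^{d-2}$ with $|y|<\theta^{-2}$, let
\[
\Xi(\theta,y)=\big((1+\theta^{-1}+y_1)\cos\theta,\ (1+\theta^{-1}+y_1)\sin\theta,\ y'\big).
\]
This map is injective, because $\theta^{-1}-(\theta+2\pi)^{-1}>2\theta^{-2}$. Its derivatives of every order are bounded, and $D\Xi$ is invertible with $D\Xi^TD\Xi=I+O(1/\theta)$. So $\theta$ and $y$ are smooth functions on its image $\mathcal T\Subset B_2$, with bounded derivatives of every positive order.

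Fix three smooth cut-offs with values in $[0,1]$:
\begin{itemize}
\item $\beta$, compactly supported in the unit ball of $\R^{d-1}$ and equal to $1$ on the ball of radius $\frac34$;
\item $\beta_0$, equal to $0$ on $(-\infty,11]$ and to $1$ on $[12,\infty)$;
\item $\beta_1$, compactly supported in $(-2,2)$ and equal to $1$ on $[-1,1]$.
\end{itemize}
Fix also an even $0\le w\in C_c^\infty(\R^d)$ with $w(z)=|z|^2/2$ for $|z|\le1$. On $\mathcal T$ define
\[
V=\beta_0(\theta)\beta(\theta^2y)\,e^{-\theta}(1+\theta^2|y|^2),\qquad\eta_j=\beta_1(\theta-j)\beta(\theta^2y),\quad j\ge12,
\]
and extend these functions by zero. Set
\[
K(x,x')=\sum_{j\ge12}j^{-5}e^{-j}\,\eta_j(x)\,w\big(j^4(x-x')\big)\,\eta_j(x').
\]
We have $|D^k\eta_j|\le C_kj^{2k}$, so this series converges in every $C^k$. A partition of unity in $\theta$ shows in the same way that $V$ is smooth. Both functions are non-negative and compactly supported, and $K$ is symmetric.

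Let $\mathcal T'=\{\theta>13,\ \theta^2|y|<\frac34\}$. For $x\in\mathcal T'$ and any $x'$, only the terms with $|j-\theta(x)|<2$ contribute. Hence, with $\theta=\theta(x)$,
\begin{gather}
|D^2V|\le C\theta^2e^{-\theta},\qquad|\nabla_xK|\le C\theta^{-1}e^{-\theta},\label{eq:K1}\\
D_x^2K=\sum_{|j-\theta|<2}j^3e^{-j}\eta_j(x)\eta_j(x')\,(D^2w)\big(j^4(x-x')\big)+O(\theta e^{-\theta}).\label{eq:K2}
\end{gather}

\textbf{Step 2. The centre of the ball.} Below, $\theta_0$ is large depending only on $d$, $m$, $M$ and $\ee$, and the constants in $O(\cdot)$ may depend on $M$. Let $\rho$ be any solution of mass $M$, and solve
\[
\dot X=-\nabla U_t(X),\qquad X(0)=\Xi(\theta_0,0).
\]
From now on $(\theta,y)$ are the coordinates of $X(t)$. In $\mathcal T'$ we have $\partial_\theta V=-e^{-\theta}(1+O(\theta^{-2}))$ and $\nabla_yV=2e^{-\theta}\theta^2y$. By \eqref{eq:K1}, as long as $X\in\mathcal T'$,
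\[
\dot\theta=e^{-\theta}\big(1+O(1/\theta)\big),\qquad\dot y=e^{-\theta}\big(-2\theta^2y+O(1/\theta)\big).
\]
When $\theta^2|y|=\frac12$ this gives $\frac d{dt}(\theta^2|y|)=\theta^2e^{-\theta}(-1+O(1/\theta))<0$. Therefore, for all $t\ge0$,
\begin{equation}\label{eq:speed}
\theta^2|y|\le\tfrac12,\qquad\tfrac12e^{-\theta}\le\dot\theta\le2e^{-\theta}.
\end{equation}
In particular $\theta(t)\to\infty$, and $X(t)$ accumulates at every point of $\Gamma$.

\textbf{Step 3. The mass follows the centre.} Let $r=e^{-2\theta/\gamma}$ and $B(t)=B_{r(t)}(X(t))$. By \eqref{eq:speed},
\begin{equation}\label{eq:r}
-\frac{\dot r}r\le\frac4\gamma e^{-\theta},\qquad\int_0^\infty r^\gamma\,dt\le2e^{-\theta_0}.
\end{equation}
For large $\theta_0$ we have $B(t)\subset\mathcal T'$, $|\theta(x)-\theta|\le\frac12$ on $B(t)$, and $2r\le(\theta+3)^{-4}$. So if $x,x'\in B(t)$, every matrix $D^2w$ in \eqref{eq:K2} is the identity. Moreover $\eta_j=1$ on $B(t)$ when $j$ is an integer nearest to $\theta$. Hence there are $c_1,C_1>0$, depending only on the fixed functions of Step 1, such that for $x\in B(t)$
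\[
D_x^2K(x,x')\ge c_1\theta^3e^{-\theta}I\quad\text{if }x'\in B(t),\qquad D_x^2K(x,x')\ge-C_1\theta^3e^{-\theta}I\quad\text{for all }x' .
\]
Let $\ee<\frac14$ be so small that $c_1(1-2\ee)-2C_1\ee\ge c_1/2$. At any time when $\int_{B(t)}\rho_t\ge(1-2\ee)M$, we obtain from \eqref{eq:K1} and \eqref{eq:r} that
\[
D^2U_t\ge\Big(\frac{c_1M}2\theta^3-C\theta^2\Big)e^{-\theta}I\ge-\frac{\dot r}rI\qquad\text{in }B(t).
\]
Take $B=B_{r(0)/2}(X(0))$, which does not depend on $\rho$, and assume $\int_B\rho_0\ge(1-\ee)M$. Suppose that $T$ is the first time at which $\int_{B(T)}\rho_T=(1-2\ee)M$. Lemma \ref{lem:trap} and \eqref{eq:r} give $\ee M\le2CM^me^{-\theta_0}$, which is false for large $\theta_0$. Thus
\[
\int_{B(t)}\rho_t>(1-2\ee)M\qquad\text{for all }t\ge0 .
\]
Given $z\in\Gamma$, choose $t_n\to\infty$ with $X(t_n)\to z$. Since $r(t_n)\to0$, any weak limit point $\hmu_z$ of $\rho_{t_n}$ satisfies $\hmu_z(\{z\})\ge(1-2\ee)M>M/2$. These measures are therefore pairwise distinct in $\Omega$. \qed

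\appendix

\section{A gradient inequality for the free energy}

We recall \L ojasiewicz's inequality \cite{Loj}: if $f$ is real analytic near $0\in\R^k$, then $|f(z)-f(0)|^{1-\vartheta}\le C|\nabla f(z)|$ near $0$ for some $\vartheta\in(0,\frac12)$. The following consequence is of the type obtained in \cite{GG}, and we include a proof for completeness. It does not require $V$ or $K$ to be analytic in $x$. Write $G(\rho)=U[\rho]-\mathsf P(\rho)$ for the first variation of $\F$, and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and product of $L^2(\Omega)$.

\begin{lemma}\label{lem:Loj}
Let $0<a\le b$. Let $\hrho\in C(\overline\Omega)$ satisfy $a\le\hrho\le b$, and suppose that $G(\hrho)$ is constant. There are $C,\delta>0$ and $\vartheta\in(0,\frac12)$ such that
\[
|\F[\rho]-\F[\hrho]|^{1-\vartheta}\le C\|G(\rho)\|_*
\]
whenever $a\le\rho\le b$, $\int_\Omega\rho=\int_\Omega\hrho$ and $\|\rho-\hrho\|<\delta$.
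\end{lemma}

\begin{proof}
Let $\kappa=m(2b)^{m-2}$, so that $-\mathsf P'\ge\kappa$ on $[a/2,2b]$. The operator $K$ is compact on $L^2$. So there is a finite-dimensional space $S$ of polynomials, containing the constants, such that $|(Kv,v)|\le\frac\kappa2\|v\|^2$ for $v\perp S$. Let $\Pi$ be the orthogonal projection onto $S$, and let $S_0\subset S$ be the subspace of functions with mean zero. The map
\[
\mathcal N(\rho)=(I-\Pi)G(\rho)+\Pi(\rho-\hrho)
\]
is analytic near $\hrho$ in $C(\overline\Omega)$, and $\mathcal N(\hrho)=0$. Its derivative at $\hrho$ is multiplication by $m\hrho^{\,m-2}$ plus a compact operator. An element $v$ of the kernel satisfies $v\perp S$ and $(m\hrho^{\,m-2}v+Kv,v)=0$, so $v=0$. By the Fredholm alternative and the inverse function theorem, $\rho^z=\mathcal N^{-1}(z)$ is defined and analytic for small $z\in S_0$. It satisfies
\[
\Pi(\rho^z-\hrho)=z,\qquad G(\rho^z)\in S,\qquad a/2\le\rho^z\le2b .
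\]
The function $f(z)=\F[\rho^z]$ is analytic, and $Df(z)\xi=(G(\rho^z),\xi)$ for $\xi\in S_0$. Thus $|\nabla f(z)|=\|G(\rho^z)\|_*$.

Given $\rho$ as in the statement, put $z=\Pi(\rho-\hrho)\in S_0$ and $v=\rho-\rho^z$. Then $v\perp S$, so $(G(\rho^z),v)=0$ and
\[
\tfrac\kappa2\|v\|^2\le(G(\rho)-G(\rho^z),v)=(G(\rho),v)\le\|G(\rho)\|_*\|v\| .
\]
Hence $\|v\|\le C\|G(\rho)\|_*$. Since $\mathsf P$ is Lipschitz on $[a/2,2b]$, we also have
\[
|\nabla f(z)|\le\|G(\rho)\|_*+C\|v\|,\qquad|\F[\rho]-f(z)|\le C\|v\|^2,
\]
the latter by Taylor's formula. \L ojasiewicz's inequality for $f$ now gives
\[
|\F[\rho]-\F[\hrho]|^{1-\vartheta}\le C|\nabla f(z)|+C\|v\|^{2-2\vartheta}\le C\|G(\rho)\|_*,
\]
because $\|v\|$ is bounded and $2-2\vartheta\ge1$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BF} H.~Brezis and A.~Friedman. Nonlinear parabolic equations involving measures as initial conditions. \emph{J. Math. Pures Appl.}, 62:73--97, 1983.

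\bibitem{CDDFH} J.~A. Carrillo, M.~G. Delgadino, J.~Dolbeault, R.~L. Frank, and F.~Hoffmann. Reverse Hardy--Littlewood--Sobolev inequalities. \emph{J. Math. Pures Appl.}, 132:133--165, 2019.

\bibitem{CDFL} J.~A. Carrillo, M.~G. Delgadino, R.~L. Frank, and M.~Lewin. Fast diffusion leads to partial mass concentration in Keller--Segel type stationary solutions. \emph{Math. Models Methods Appl. Sci.}, 32:831--850, 2022.

\bibitem{CFG} J.~A. Carrillo, A.~Fern\'andez-Jim\'enez, and D.~G\'omez-Castro. Partial mass concentration for fast-diffusions with non-local aggregation terms. arXiv:2304.04582. Hypotheses and numbering refer to the version of April 2023.

\bibitem{CGV} J.~A. Carrillo, D.~G\'omez-Castro, and J.~L. V\'azquez. Infinite-time concentration in aggregation--diffusion equations with a given potential. \emph{J. Math. Pures Appl.}, 157:346--398, 2022.

\bibitem{CJS} B.~Choi, S.~Jeong, and G.~Seo. Wasserstein--\L ojasiewicz inequalities and asymptotics of McKean--Vlasov equation. arXiv:2511.23361.

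\bibitem{FLST} S.~Fornaro, S.~Lisini, G.~Savar\'e, and G.~Toscani. Measure valued solutions of sub-linear diffusion equations with a drift term. \emph{Discrete Contin. Dyn. Syst.}, 32:1675--1707, 2012.

\bibitem{GG} H.~Gajewski and J.~A. Griepentrog. A descent method for the free energy of multicomponent systems. \emph{Discrete Contin. Dyn. Syst.}, 15:505--528, 2006.

\bibitem{Gom} D.~G\'omez-Castro. Beginner's guide to aggregation-diffusion equations. arXiv:2309.13713.

\bibitem{HP} M.~A. Herrero and M.~Pierre. The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$. \emph{Trans. Amer. Math. Soc.}, 291:145--158, 1985.

\bibitem{Lie} G.~M. Lieberman. \emph{Second Order Parabolic Differential Equations}. World Scientific, 1996.

\bibitem{Loj} S.~\L ojasiewicz. \emph{Ensembles semi-analytiques}. Lecture notes, IH\'ES, 1965.

\bibitem{PdM} J.~Palis and W.~de Melo. \emph{Geometric Theory of Dynamical Systems}. Springer, 1982.

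\bibitem{Sim} L.~Simon. Asymptotics for a class of non-linear evolution equations, with applications to geometric problems. \emph{Ann. of Math.}, 118:525--571, 1983.

\bibitem{Sma} S.~Smale. An infinite dimensional version of Sard's theorem. \emph{Amer. J. Math.}, 87:861--866, 1965.

\bibitem{Tal} G.~Talenti. Elliptic equations and rearrangements. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 3:697--718, 1976.

\bibitem{Vaz} J.~L. V\'azquez. \emph{Smoothing and Decay Estimates for Nonlinear Diffusion Equations}. Oxford University Press, 2006.

\end{thebibliography}

\end{document}
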